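# An elementary proof of the consequences of polylogarithmic membership comparability for SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Daniel (2026) derived eleven consequences from the hypothesis that SAT is $O(\log^d n)$-membership comparable, among them $\mathsf{PH}\subseteq\mathsf{BPTIME}(2^{O(\log^{d^2}n)})$. His proof imports Sudan's list decoder, the Sauer–Shelah lemma, the Amir–Beigel–Gasarch advice theorem, the strengthened Yap collapse, and Cai's theorem $\mathsf S_2^p\subseteq\mathsf{ZPP}^{\mathsf{NP}}$. We prove the whole theorem, with the same exponents, without any of these. Two short loops take their place. One finds a unique witness by asking for its parities. The other builds refutations for all unsatisfiable formulas by sampling.

## 1. The theorem and what is new

Let $\lambda(n)=\lceil\log_2(n+2)\rceil$. Fix integers $d,c_0\ge1$ and put $k(n)=c_0\lambda(n)^d$.

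**Hypothesis $\mathcal H_d$.** There is a deterministic polynomial-time algorithm $g$ that, given any $k\ge k(n)$ formulas of length at most $n$, outputs a $k$-bit vector different from their vector of satisfiability bits.

We write $T(n)$ for a bound $2^{O(\lambda(n)^d)}$, whose constant may change between occurrences. It absorbs polynomial factors, fixed powers, and the replacement of $n$ by $\mathrm{poly}(n)$. Note that
$$T(T(n))=2^{O(\lambda(n)^{d^2})}.$$

We use the classes and languages of [BD].

- $\mathsf{QH}$ and $\mathsf{EXPH}$ are quasipolynomial and exponential ($2^{n^{O(1)}}$) time with a constant number of alternations. $\mathsf{BPQP}$ and $\mathsf{BPEXP}$ are the bounded-error classes for these time bounds. $\mathsf{REXP}$ and $\mathsf{UEXP}$ are one-sided-error and unambiguous exponential time.
- $\mathsf S_2^p[T]$, $\Sigma_2^p[T]$ and $\Pi_2^p[T]$ have polynomial-length certificates and a deterministic time-$T$ predicate $P$. For $\mathsf S_2^p[T]$, members $u$ satisfy $\exists Y\forall Y'\,P(u,Y,Y')$ and nonmembers satisfy $\exists Y'\forall Y\,\neg P(u,Y,Y')$.
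- A *signed circuit* computes $y\mapsto\sigma\oplus[\exists z\,D(y,z)]$, where $\sigma$ is a bit and $D$ has arbitrary two-input gates. A truth table on $m\ge6$ bits is *hard* if no signed circuit with at most $s(m)=\lfloor2^m/(10m)\rfloor$ gates computes it. The language $H$ is given at each length $m\ge6$ by the lexicographically first hard table, and is empty at shorter lengths.
- $H_\ell$ applies $H$ to the first $\ell(n)$ bits of an $n$-bit input, and is empty below a fixed cutoff. The language $G$ is $H_\ell$ for $\ell(n)=\lambda(n)\max\{1,\lceil\log_2\lambda(n)\rceil\}$.

**Theorem** ([BD, Theorem 1.4]). *Under $\mathcal H_d$ the following hold, for every fixed $\varepsilon>0$ and positive integer $c$.*

1. *Promise UniqueCircuitSAT is solvable in deterministic time $T$, and SAT and CircuitSAT are in $\mathsf{RTIME}(T)$.*
2. $\mathsf{PH}\subseteq\mathsf{BPTIME}(2^{O(\lambda(n)^{d^2})})$.
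3. $\mathsf{PH}\subsetneq\mathsf{QH}=\mathsf{BPQP}$.
4. $\mathsf{NEXP}=\mathsf{REXP}$ *and* $\mathsf{UEXP}=\mathsf{EXP}$.
5. $\mathsf{PH}\subseteq\mathsf S_2^p[T]\subseteq\Sigma_2^p[T]\cap\Pi_2^p[T]$.
6. $\mathsf{PH}\subseteq\mathsf{DTIME}(T)/\mathrm{poly}$.
7. $\mathsf{EXPH}=\mathsf{BPEXP}$.
8. $H\in\mathsf{BPTIME}(2^{O(n^{d^2})})$, *so* $\mathsf{BPEXP}\not\subseteq\mathsf{NP}/\mathrm{poly}\cup\mathsf{coNP}/\mathrm{poly}$. *Also* $\mathsf{BPTIME}(2^{O(\lambda(n)^{d^2})})\not\subseteq\mathsf{SIZE}(n^c)$.
9. $G\in\mathsf{BPTIME}(2^{O((\lambda(n)\log\lambda(n))^{d^2})})\subseteq\mathsf{BPTIME}(2^{O(\lambda(n)^{d^2+\varepsilon})})$.
10. $\mathsf{BPP}\subsetneq\mathsf{BPTIME}(2^{O(\lambda(n)^{d^2+\varepsilon})})$.
11. $\mathsf{PH}/\mathrm{poly}=\mathsf{NP}/\mathrm{poly}=\mathsf{coNP}/\mathrm{poly}$ *and* $\mathsf{BPQP}\not\subseteq\mathsf{PH}/\mathrm{poly}$.

### Previous work

Comparability of SAT at arity $c\log n$ with $c<1$ implies $\mathsf P=\mathsf{NP}$ [AA, BKS, Ogi]. Sivakumar [Siv] proved item 1 for $d=1$. The only proof of the full theorem that I know is in [BD]. Its core has two parts.

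For item 1 it follows Sivakumar. It constructs a field $\mathbb F_{2^m}$, encodes the witness as a Reed–Solomon codeword, shortlists each symbol by Sauer–Shelah, and runs Sudan's list decoder [Sud].

For item 2 it chains three imported theorems:

- $\mathrm{SAT}\in\mathsf{coNP}/\mathrm{poly}$ under the hypothesis [ABG];
- the resulting collapse $\mathsf{PH}=\mathsf S_2^{\mathsf{NP}}$ [CCHO];
- $\mathsf S_2^{\mathsf{NP}}\subseteq\mathsf{ZPP}^{\Sigma_2^p}$ [Cai].

It then simulates the oracle machine.

### What is new

- **Witness search without codes** (Lemmas 1 and 2). Given $k2^k$ candidate prefixes of the witness, we find $k$ parities that take all $2^k$ values on them. Whichever value $g$ excludes, a candidate is eliminated. For $d=1$ this is also a short proof of Sivakumar's theorem.
- **A direct construction of the advice** (Lemma 5). One sampling loop shows that short refutations exist and also finds the advice for them in time $T(T(n))$. Substituting this advice into a quantified formula replaces the three-theorem chain.
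- **A stronger item 5.** Our winning certificates depend only on the input length, so they are oblivious in the sense of [CR]. Section 9 of [BD] explicitly does not claim this.

The only outside facts used in the proof are the Cook–Levin theorem, the simulation of machines by circuits, and error reduction for $\mathsf{BPP}$. An appendix, not needed for the theorem, extends the proof to the relative-gap randomized comparators of [BD].

**Credit for ideas.** Pruning a list of prefixes goes back to [AA, BKS, Ogi]. The squaring argument in Lemma 1 is known from linear covering codes and linear hashing [ADMPT]. Lemma 3 and Corollary 4 are the arguments of [VV] and [Adl]. The truthfully labelled suffixes in Section 3 come from [ABG], and learning advice by sampling is in the spirit of [BCGKT, Cai]. Lemma 6 is Yap's argument [Yap]. Pooling two provers' messages is from [CCHO, BD]. Section 5 is routine padding and Kannan's diagonalization [Kan], as in [BD].

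From now on assume $\mathcal H_d$. The *size* of a circuit is its encoding length, unless we speak of gates.

## 2. Finding and sampling witnesses

**Lemma 1.** *Given $k\ge1$ and $S\subseteq\mathbb F_2^i$ with $|S|\ge k2^k$, one can find in deterministic time $\mathrm{poly}(i,|S|)$ a linear map $h:\mathbb F_2^i\to\mathbb F_2^k$ with $h(S)=\mathbb F_2^k$.*

*Proof.* We remove one dimension at a time. Suppose $A\subseteq\mathbb F_2^j$ misses a fraction $\beta$ of the space. For $v\ne0$, let $\pi_v:\mathbb F_2^j\to\mathbb F_2^{j-1}$ be a linear map with kernel $\{0,v\}$. The image $\pi_v(A)$ misses $\pi_v(y)$ exactly when $y$ and $y+v$ both lie outside $A$. For uniform $y$ and uniform $v\ne0$, these form a uniform pair of distinct points, so this has probability at most $\beta^2$.

Hence, if $v$ maximizes $|\pi_v(A)|$, the image misses a fraction at most $\beta^2$. A maximizer occurs among the first $|A|^2$ nonzero vectors. Indeed, either these exhaust the nonzero vectors, or one of them is not a difference of elements of $A$, and its map is injective on $A$.

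Starting from $S$, let $h$ be the composition of $i-k$ such steps. The fraction of $\mathbb F_2^k$ missed by $h(S)$ is at most
$$(1-|S|2^{-i})^{2^{i-k}}\le e^{-|S|/2^k}<2^{-k},$$
so nothing is missed. ∎

**Lemma 2.** *A deterministic algorithm, given a circuit $C$ of size $N$, runs in time $T(N)$ and returns a satisfying assignment or $\bot$. If $C$ has exactly one satisfying assignment, it returns that assignment.*

*Proof.* Let $C$ have $w\le N$ variables. For a linear form $f$ in the first $i$ variables, Cook–Levin gives a formula $\varphi_f$ that is satisfiable exactly when
$$\exists a\;[\,C(a)=1\text{ and }f(a_1,\dots,a_i)=1\,].$$
All these formulas have length at most $p(N)$ for one polynomial $p$. Put $k=k(p(N))$.

Let $S$ initially contain only the empty string. For $i=1,\dots,w$:

1. Replace $S$ by $S\times\{0,1\}$.
2. While $|S|\ge k2^k$, take $h=(h_1,\dots,h_k)$ from Lemma 1, compute $b=g(\varphi_{h_1},\dots,\varphi_{h_k})$, and delete every $y\in S$ with $h(y)=b$.

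Finally, return an element of $S$ that satisfies $C$, or $\bot$ if there is none.

Each pass through the while loop deletes something, since $h(S)=\mathbb F_2^k$. Also $|S|<2k2^k$ throughout. So the time is $\mathrm{poly}(N,2^k)=T(N)$ on every input.

If $a$ is the only satisfying assignment, the satisfiability vector of the $k$ formulas is $h(a_1,\dots,a_i)$. This differs from $b$, so no prefix of $a$ is ever deleted. ∎

**Lemma 3 (sampler).** *Let $C$ be a circuit of size $N$ with at most $w$ variables, and let $S$ be its set of satisfying assignments. A randomized algorithm, using time $T(N)$ and $\mathrm{poly}(N)$ coins, returns an element of $S$ or $\bot$. It returns each element of $S$ with probability at least $\delta/|S|$, where $\delta=1/(16(w+1))$.*

*Proof.* We may take $w$ to be the number of variables. Choose $j\in\{1,\dots,w+1\}$, giving each value probability at least $1/(2(w+1))$. Choose a uniform affine map $h:\mathbb F_2^w\to\mathbb F_2^j$, and run Lemma 2 on the circuit $C(a)\wedge[h(a)=0]$.

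Fix $a\in S$, and consider the $j$ with $2|S|\le2^j<4|S|$. The values of $h$ are uniform and pairwise independent. So for this $j$, the point $a$ is the only zero of $h$ in $S$ with probability at least $2^{-j}(1-|S|2^{-j})\ge1/(8|S|)$. ∎

A *tape for size $N$* is a string of $\mathrm{poly}(N)$ coins for $16(N+1)(N+5)$ runs of the sampler on a circuit of size at most $N$. The tape *accepts* the circuit if some run finds a satisfying assignment. This can be tested in deterministic time $T(N)$. A tape is *good* if it accepts all satisfiable circuits of size at most $N$.

**Corollary 4.** *No tape accepts an unsatisfiable circuit. A random tape is good with probability at least $15/16$.*

*Proof.* The sampler returns only satisfying assignments. A given satisfiable circuit is missed with probability at most $e^{-(N+5)}$, and there are fewer than $2^{N+1}$ circuits. ∎

Lemma 2 and Corollary 4 prove **item 1**.

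## 3. Refuting unsatisfiable formulas

A *refuter for length $n$* is a nondeterministic circuit that accepts exactly the unsatisfiable formulas of length at most $n$.

**Lemma 5.** *Given a good tape for a suitable size $\mathrm{poly}(n)$, a randomized algorithm constructs a $\mathrm{poly}(n)$-size refuter for length $n$ in time $T(T(n))$, failing with probability at most $2^{-n-4}$. In particular, polynomial-size refuters exist.*

*Proof.* Let $X$ be the set of formulas of length at most $n$, each encoded in $n+1$ bits. Put $k=k(n)$, $w=k(n+1)$ and $\delta=1/(16(w+1))$.

Let $Z\subseteq X$ be a set of unsatisfiable formulas, and let $t\in X^m$ with $0\le m\le k$. A *completion* of $t$ over $Z$ is a tuple $(x_1,\dots,x_k)\in X^k$ that begins with $t$ and whose output $b=g(x_1,\dots,x_k)$ satisfies, for every $i>m$,
$$(b_i=1\text{ and }x_i\text{ is satisfiable})\quad\text{or}\quad(b_i=0\text{ and }x_i\in Z).$$
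Call $t$ *stuck* over $Z$ if it has no completion. No $k$-tuple is stuck. The empty tuple is always stuck, because $g$ is never right in every position. Enlarging $Z$ creates no new stuck tuples.

For $m<k$, say that the pair $(t,Z)$ *refutes* $x\in X$ if $(t,x)$ has a completion over $Z$ with $b_{m+1}=1$. When $Z$ is listed explicitly, having a completion and being refuted are NP conditions: guess the tuple and the satisfying assignments. We need two observations.

**(a)** *If $t$ is stuck over $Z$, then $(t,Z)$ refutes only unsatisfiable formulas.* If $x$ were satisfiable, the completion that refutes it would also be a completion of $t$.

**(b)** *If $x$ is unsatisfiable and $(t,x)$ is not stuck over $Z$, then $(t,Z)$ refutes $x$ or $t$ is not stuck over $Z\cup\{x\}$.* These are the cases $b_{m+1}=1$ and $b_{m+1}=0$ for a completion of $(t,x)$.

*The algorithm.* Start with $Z$ empty and an empty list $R$ of pairs. Run phases $m=k-1,\dots,0$. Each phase repeats the following round $r=(4w+8)/\delta$ times.

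> Let $B$ be the set of $m$-tuples stuck over $Z$. Let $U$ be the set of unsatisfiable formulas in $X$ that no pair in $R$ refutes. Sample $t\in B$ and $x\in U$ by Lemma 3. Append $(t,Z)$ to $R$, storing a copy of the current $Z$. Then add $x$ to $Z$. If either sample is $\bot$, skip the corresponding update.

Output a nondeterministic circuit for "some pair in $R$ refutes $x$". It has polynomial size, and by (a) it accepts only unsatisfiable formulas. So it is a refuter if $U$ is empty at the end.

*Success probability.* Neither $B$ nor $U$ grows during a phase. Suppose phase $m$ starts with no stuck $(m+1)$-tuple, and consider a round in which $B$ and $U$ are nonempty. By (b), for every $(t,x)\in B\times U$,

$$\text{sampling }t\text{ removes }x\text{ from }U,\qquad\text{or}\qquad\text{sampling }x\text{ removes }t\text{ from }B.$$

One of these alternatives holds for at least half of the pairs. If it is the first, the expected number of elements removed from $U$ is at least
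$$\frac{\delta}{|B|}\cdot\frac{|B||U|}{2}=\frac\delta2|U|.$$
The second case is symmetric. Either way, the round multiplies $|B||U|$ by at most $1-\delta/2$ in expectation. Initially $|B||U|\le2^w$. So the phase ends with both sets nonempty with probability at most
$$2^w(1-\delta/2)^r\le2^{-w-4}.$$

Except with probability $k2^{-w-4}\le2^{-n-4}$, therefore, every phase that starts with no stuck $(m+1)$-tuple empties $B$ or $U$. If $U$ never became empty, downward induction would show that each phase $m$ ends with no stuck $m$-tuple. This is impossible for $m=0$.

*Running time.* Membership in $B$ takes one satisfiability question of polynomial size, and membership in $U$ takes two. The good tape answers all such questions in deterministic time $T(n)$. So we can write down circuits of size $T(n)$, with at most $w$ variables, for $B$ and $U$. Sampling from them takes time $T(T(n))$, and there are polynomially many rounds. ∎

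## 4. The polynomial hierarchy

**Lemma 6.** *Let $L\in\mathsf{PH}$ and let $p$ be a polynomial. There are a polynomial $M$ and a polynomial-time algorithm that, given $u$ and refuters $\rho_n$ of size at most $p(n)$ for $1\le n\le M(|u|)$, builds a circuit that is satisfiable exactly when $u\in L$.*

*Proof.* The condition $u\in L$ arises from a polynomial-time predicate by a fixed number of existential quantifications and negations. Hardwire $u$ and work outwards, keeping a nondeterministic circuit $D(y)$ for the current predicate of the free variables $y$.

An existential quantifier turns some inputs into witness bits. For a negation, use Cook–Levin to map $y$ to a formula of length at most $n=\mathrm{poly}(|D|)$ that is satisfiable exactly when $D$ accepts $y$, and compose this map with $\rho_n$. Each step increases the size polynomially. At the end only witness bits remain as inputs. ∎

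Fix $L\in\mathsf{PH}$. All satisfiability questions below have size at most a fixed polynomial in $|u|$, and we use tapes for that size.

**Item 2.** Draw a tape, construct $\rho_1,\dots,\rho_M$ by Lemma 5, and test the circuit of Lemma 6 with the tape. The time is $T(T(|u|))$. The error is at most $1/16+\sum_{n\ge1}2^{-n-4}=1/8$.

**Item 6.** Take a good tape and the refuters as advice, and test the same circuit.

**The equalities in item 11.** With only the refuters as advice, Lemma 6 gives $\mathsf{PH}\subseteq\mathsf{NP}/\mathrm{poly}$. Merging advice strings gives $\mathsf{PH}/\mathrm{poly}=\mathsf{NP}/\mathrm{poly}$. The left side is closed under complement, so it also equals $\mathsf{coNP}/\mathrm{poly}$.

**Item 5.** Each prover sends a tape and alleged refuters $\rho_1,\dots,\rho_M$ within the size bound of Lemma 5. The verifier regards a circuit as satisfiable if either tape accepts it. It proceeds as follows, in deterministic time $T(|u|)$.

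1. Discard every alleged refuter that accepts some satisfiable formula. This is one satisfiability question for each.
2. At each length, take the OR of the surviving circuits.
3. Apply Lemma 6 to these circuits, and output whether the result is satisfiable.

Suppose one prover sends a good tape and true refuters. By Corollary 4, every satisfiability question is answered correctly, whatever the other tape is. The true refuters survive step 1, and no survivor accepts a satisfiable formula. So each OR is a refuter, and the verifier decides $u\in L$ correctly.

Thus $L\in\mathsf S_2^p[T]$, with a winning certificate that depends only on $|u|$. The second inclusion is immediate: for any $\mathsf S_2$ predicate $P$, both $\exists Y\forall Y'\,P$ and $\forall Y'\exists Y\,P$ are equivalent to membership.

## 5. Padding and counting

We use the classical inclusion $\mathsf{BPP}\subseteq\mathsf{PH}$ [Sip], which also follows from Lemma 1. Reduce the error until the algorithm uses $m\ge4$ coins and errs with probability below $1/(4m)$. For $j=m-\lceil\log_2(2m)\rceil$ we have $j2^j\le2^{m-1}$ and $2^j>2^m/(4m)$. So the input is a yes-instance exactly when some linear map sends its accepting coin strings onto $\mathbb F_2^j$. This is a $\Sigma_3^p$ condition.

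**Items 4 and 7, and the equality in item 3.** Write $L^f=\{u10^{f(|u|)}:u\in L\}$. If $L$ is in $\mathsf{NEXP}$, $\mathsf{UEXP}$ or $\mathsf{EXPH}$, then for a suitable exponential $f$ the language $L^f$ is in $\mathsf{NP}$, $\mathsf{UP}$ or $\mathsf{PH}$, respectively. If $L\in\mathsf{QH}$, then $L^f\in\mathsf{PH}$ for a suitable quasipolynomial $f$.

Apply item 1 or item 2 to the padded input. In the $\mathsf{UP}$ case, the verifier with its input hardwired is a circuit with at most one satisfying assignment, so the deterministic algorithm applies. The time is at most $2^{O(\lambda(f(n))^{d^2})}$, which is exponential or quasipolynomial according as $f$ is. Hence
$$\mathsf{NEXP}\subseteq\mathsf{REXP},\quad\mathsf{UEXP}\subseteq\mathsf{EXP},\quad\mathsf{EXPH}\subseteq\mathsf{BPEXP},\quad\mathsf{QH}\subseteq\mathsf{BPQP}.$$
The first two converses are trivial. The last two follow from $\mathsf{BPP}\subseteq\mathsf{PH}$ by the same padding.

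**Items 8–10, and the separations in items 3 and 11.** Let $m\ge6$ and $s=s(m)$. A signed circuit with at most $s$ gates reads at most $2s$ witness bits. The number of functions such circuits compute is at most
$$2s\,\bigl(16(m+3s)^2\bigr)^s\le2^{3ms}<2^{2^m}.$$
So hard tables exist, and $H$ is well defined.

A string $y\in\{0,1\}^m$ is in $H$ exactly when some hard table has a 1 at $y$ and no earlier table is hard. Written out, this has a fixed number of quantifiers, all over strings of length $2^{O(m)}$, and a predicate computable in time $2^{O(m)}$. So $H^f\in\mathsf{PH}$ for $f(m)=2^m$. Its level is irrelevant, and item 2 gives
$$H\in\mathsf{BPTIME}(2^{O(m^{d^2})}).$$

Languages in $\mathsf{NP}/\mathrm{poly}\cup\mathsf{coNP}/\mathrm{poly}$ have polynomial-size signed circuits, and $H$ does not. This proves the first half of item 8.

For both choices of $\ell$ below, the same algorithm puts $H_\ell$ in $\mathsf{BPTIME}(2^{O(\ell(n)^{d^2})})$. Fixing the ignored inputs to zero shows that signed circuits for $H_\ell$ need at least $s(\ell(n))$ gates for large $n$.

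- For $\ell=(c+1)\lambda$ we have $s(\ell(n))=\omega(n^c)$. This completes item 8.
- For the $\ell$ defining $G$, the time bound gives item 9, since $(\log\lambda)^{d^2}=o(\lambda^\varepsilon)$. Here $s(\ell(n))=n^{\omega(1)}$, so $G\notin\mathsf{NP}/\mathrm{poly}$.

Finally, $\mathsf{BPP}\subseteq\mathsf{PH}\subseteq\mathsf{PH}/\mathrm{poly}=\mathsf{NP}/\mathrm{poly}$, so $G$ lies in none of these classes. By item 9, $G$ therefore witnesses item 10 and the separations in items 3 and 11. This proves the theorem. ∎

## Appendix. Randomized comparators

Ben Daniel also allows $g$ to be randomized, outputting the true vector with probability at most $(1-\gamma)2^{-k}$, where $\gamma=(n+2)^{-a}$ for a fixed $a$. He shows in [BD, Section 13] that the theorem survives, except for the deterministic half of item 1 and $\mathsf{UEXP}=\mathsf{EXP}$. Our proof gives this too. We use his idea of certifying frequent outputs, with only pairwise independence, as in [GS].

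Fix $n$, take $X,k,w$ as in Section 3, and let $Q$ be the least power of two with $Q\ge64/\gamma^2$. A uniform affine map from $\mathbb F_2^{k+\log_2Q}$ to the coin strings of $g$ specifies $2^kQ$ pairwise independent runs. On $\tau\in X^k$, the map *votes for* $b$ if at least $(1-\gamma/2)Q$ of these runs output $b$.

The true vector has expected count at most $(1-\gamma)Q$, and a most likely output has expected count at least $Q$. Each count has variance at most its mean. By Chebyshev's inequality, each of the two errors (voting for the true vector, or not voting for that most likely output) has probability at most $4/(\gamma^2Q)\le1/16$.

Draw $q=w+n+5$ independent maps, and call $b$ *heavy* for $\tau$ if more than half of them vote for it. At least half make a given error with probability at most $2^q16^{-q/2}=2^{-q}$. So, except with probability $2\cdot2^w2^{-q}=2^{-n-4}$, every $\tau\in X^k$ has a heavy vector and its true vector is not heavy. The maps take polynomially many coins. Given the maps, heavy vectors can be listed in time $T(n)$. Heaviness is also an NP condition: name at most $Q$ runs for each voting map.

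Now make two substitutions.

- In Lemma 2, draw maps for length $p(N)$ and let $b$ be the first heavy vector, or $0^k$ if there is none. A unique witness is found with probability at least $1/2$. So Lemma 3 holds with $\delta$ halved, and we double the later repetition counts.
- In Lemma 5, draw maps once for length $n$ and let a completion use any heavy $b$. The proof is unchanged except that the failure bound doubles. The error in item 2 becomes at most $3/16$.

Sections 4 and 5 then apply as written, apart from $\mathsf{UEXP}=\mathsf{EXP}$. Giving the verifier of item 5 a SAT oracle in place of the tapes also yields the collapse $\mathsf{PH}=\mathsf S_2^{\mathsf{NP}}$ stated in [BD].
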